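\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sh}{\mathcal{O}}
\newcommand{\Fl}{\mathcal{F}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Critical Exponent One and Positivity of Cross Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strongly irreducible proximal representation of a closed surface group has simple root critical exponent one if and only if its spectral radius is submultiplicative on pairs of elements with crossing axes. Discreteness is not assumed: either condition forces the representation to be Anosov and its cross ratio to be a geodesic current. This gives a converse to Yao's rigidity theorem for $\Theta$-positive representations. We also find the ergodic components of arc length on the limit curve, and answer Yao's question on the Hausdorff dimension of conical limit sets.
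\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed hyperbolic surface. The Hitchin representations \cite{Hit,Lab06,FG} and the maximal representations \cite{BIW} of $\pi_1(S)$ are the classical higher rank analogues of Fuchsian representations. Guichard--Wienhard \cite{GW2} placed both in the class of $\Theta$-positive representations, and Guichard--Labourie--Wienhard \cite{GLW} showed that these are Anosov.

Two properties of Fuchsian groups persist throughout this class. The first concerns growth: each root in $\Theta$ has critical exponent one. This was found by Potrie--Sambarino \cite{PS}, extended by Pozzetti--Sambarino--Wienhard \cite{PSW2} and Canary--Zhang--Zimmer \cite{CZZ}, and proved in general by Yao \cite{Y}. The second concerns order: the cross ratios of the fundamental weights are positive, so they define geodesic currents. This is due to Labourie \cite{Lab07}, Martone--Zhang \cite{MZ} and Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW}. Both properties also hold for some representations that are not $\Theta$-positive \cite{PSW1,BP}.

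In this paper we show that the two properties are equivalent, one root at a time. We also express them as an elementary inequality between eigenvalues, which by itself implies the Anosov property.

Unless another target group is named, we assume the following.
\begin{enumerate}
\item $\Gamma\subset\mathsf{PSL}(2,\R)$ is discrete and non-elementary, with limit set $\Lambda\subset S^1$ and conical limit set $\Lambda_c$.
\item $V$ is a real vector space with $2\le\dim V<\infty$, and $\rho:\Gamma\to\mathsf{GL}(V)$ is \emph{strongly irreducible}: it preserves no finite union of proper non-zero subspaces.
\item $\rho$ is \emph{proximal}: some $\rho(\gamma)$ has a simple eigenvalue whose modulus exceeds that of all the others.
\end{enumerate}

\subsection{Critical Exponent Rigidity}

Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values and $\spr$ for the spectral radius. Set
\[
a(\gamma)=\log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))},\qquad
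\delta(\rho)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-sa(\gamma)}<\infty\Big\}\in[0,\infty].
\]

We call $\rho$ \emph{transverse} if there are continuous equivariant maps $\xi:\Lambda\to\PP(V)$ and $\xi^*:\Lambda\to\PP(V^*)$ with $\langle x,y\rangle\neq0$ for $x\ne y$. Here $\langle x,y\rangle=|\varphi(v)|$ for unit vectors $\varphi\in\xi^*(x)$ and $v\in\xi(y)$. For cocompact $\Gamma$ this means that $\rho$ is projective Anosov. For distinct $x,x',y,y'\in\Lambda$ in counterclockwise order, the \emph{cross ratio} is
\[
b([x,x']\times[y,y'])=\log\frac{\langle x,y\rangle\,\langle x',y'\rangle}{\langle x,y'\rangle\,\langle x',y\rangle}.
\]
We call $\rho$ \emph{positively ratioed} if it is transverse and $b\ge0$. This is an oriented version of the definition in \cite{MZ}.

\begin{theorem}\label{thmA}
Let $\Gamma$ be a lattice. If $\Gamma$ is not cocompact, assume that $\rho$ is transverse. Then $\delta(\rho)\ge1$, and the following are equivalent.
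\begin{enumerate}
\item $\delta(\rho)=1$.
\item For all hyperbolic $\gamma,\eta\in\Gamma$ whose axes cross,
\[
\spr\rho(\gamma\eta)\le\spr\rho(\gamma)\,\spr\rho(\eta).
\]
\item $\rho$ is positively ratioed.
\item $\rho$ is transverse and $\xi$ is rectifiable.
\end{enumerate}
\end{theorem}

For closed surfaces, $\rho$ is not assumed discrete or faithful, and conditions (1) and (2) involve no boundary map.

To state a Lie theoretic version, let $H$ be a Zariski connected semisimple real algebraic group, with Cartan projection $\kappa$ and Jordan projection $\lambda$. For a simple restricted root $\beta$, let $\omega_\beta$ be its fundamental weight, and let $\delta^\beta$ be the critical exponent of $\sum_\gamma e^{-s\beta(\kappa(\rho(\gamma)))}$.

\begin{corollary}\label{corA}
Let $\Gamma$ be cocompact and let $\rho:\Gamma\to H$ be Zariski dense. Then $\delta^\beta=1$ if and only if
\[
\omega_\beta(\lambda(\rho(\gamma\eta)))\le\omega_\beta(\lambda(\rho(\gamma)))+\omega_\beta(\lambda(\rho(\eta)))
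\]
whenever the axes of $\gamma$ and $\eta$ cross. In that case $\rho$ is $\beta$-Anosov. Moreover, $\rho$ is positively ratioed for a symmetric set $\theta$ of simple roots, in the sense of Martone--Zhang, if and only if $\delta^\beta=1$ for all $\beta\in\theta$.
\end{corollary}

\begin{remark}
The hypotheses cannot be omitted. Let $j$ be a Fuchsian representation of $\pi_1(S)$ into $\mathsf{SL}(2,\R)$. Then $j\oplus1$ satisfies (2) and has exponent $2$. The tensor product of $j$ with a dense representation into $\mathsf{SO}(3)$ satisfies (2) and has exponent $\infty$. A torsion-free non-uniform lattice has Schottky representations of exponent less than one.
\end{remark}

\subsection{Ergodicity}

Yao \cite[Theorem 1.4, Example 1.5]{Y} bounded the number of ergodic components of arc length on a $\Theta$-positive limit curve, and showed that it can exceed one. We compute it. Rescale $\rho$ so that $|\det\rho|=1$, and let $H$ be the Zariski identity component of the Zariski closure of $\rho(\Gamma)$. This group is semisimple. Let $\theta(V)$ be the set of its simple restricted roots that are not orthogonal to the highest weight of $V$. A \emph{current} is a $\Gamma$-invariant Radon measure on ordered pairs of distinct points of $S^1$.

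\begin{theorem}\label{thmB}
Let $\Gamma$ be a lattice and let $\rho$ be positively ratioed. Pass to a finite index subgroup so that $\rho(\Gamma)\subset H$. Then arc length on $\xi(S^1)$ has exactly $|\theta(V)|$ ergodic components, and $b$ is the sum of $|\theta(V)|$ mutually singular ergodic currents.
\end{theorem}

The proof also gives a rigidity statement of Mostow type. We pull arc length back to $S^1$ by the limit map.

\begin{corollary}\label{corB}
Let $\Gamma$ be a lattice. For $i=1,2$, let $H_i$ be simple and adjoint, and let $\rho_i:\Gamma\to H_i$ be Zariski dense and $\beta_i$-transverse with $\delta^{\beta_i}=1$. Then the two arc length measures are mutually singular, unless $\rho_2=j\circ\rho_1$ for an isomorphism $j:H_1\to H_2$ carrying $\beta_1$ to $\beta_2$.
\end{corollary}

\subsection{Dimension of the Limit Set}

The next result allows $\Gamma$ to be infinitely generated.

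\begin{theorem}\label{thmC}
If $\rho$ is positively ratioed, then $\dim\xi(\Lambda_c)=\delta(\rho)\le1$, where $\dim$ is Hausdorff dimension.
\end{theorem}

For $\Theta$-positive representations, \cite[Theorem 1.8]{Y} gives this formula for the non-boundary roots and two-sided bounds for the boundary root. Yao asks in \cite[Remark 1.9]{Y} whether equality always holds. It does.

\begin{corollary}\label{corC}
Let $G$ be a simple Lie group as in \cite{Y}, let $\rho:\Gamma\to G$ be $\Theta$-positive, and let $\alpha\in\Theta$.
\begin{enumerate}
\item $\dim\xi^\alpha(\Lambda_c)=\delta^\alpha$.
\item If $\Gamma$ is a lattice, then Theorem \ref{thmB} applies to the span of $\xi^\alpha(S^1)$ in the adapted representation of $\alpha$. In particular, arc length on $\xi^\alpha(S^1)$ is ergodic when $\rho$ is Zariski dense.
\end{enumerate}
\end{corollary}

\vspace{2mm}
\textbf{Comparison with Previous Works:}

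The main content of Theorem \ref{thmA} is that each of (1) and (2) implies (3). For closed surfaces, Pozzetti--Sambarino--Wienhard \cite{PSW2} deduced (1) from Lipschitz regularity of the limit curve. The implications from (3) to (2) and (4) are elementary; see \cite{MZ,MT,Reid} for the relation between currents and length inequalities. Converses are known in particular groups: Bowen \cite{Bow} treats quasi-Fuchsian groups, and Yao \cite{Y2} studies Anosov limit curves of Hausdorff dimension one in the projective plane. Theorem \ref{thmA} characterizes the representations of exponent one, but it does not list them.

For Hitchin representations, Bridgeman--Canary--Labourie--Sambarino \cite{BCLS} identified $b$ with the measure of maximal entropy of a simple root flow, which is ergodic. No such flow is available here, since $a$ need not be coarsely additive along geodesics. We argue in the opposite order: we prove ergodicity first, and deduce positivity from it.

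Several tools are borrowed. Lemma \ref{generic} is Quint's generic product \cite{Q}, which goes back to Abels--Margulis--Soifer \cite{AMS}. Its use to prove ergodicity follows an idea from the thermodynamic formalism of matrix products \cite{FK}. The trees of shadows are those of Bishop--Jones \cite{BJ}, as adapted in \cite{CZZ,Y}. Proposition \ref{crossing} is related to the theorem of Beyrer--Pozzetti \cite{BP} on limits of positively ratioed representations.

\vspace{2mm}
\textbf{Outline of the Paper:}

Section \ref{sec2} collects background. Section \ref{sec3} relates cross ratios to spectral radii. Section \ref{sec4} constructs rectifiable limit maps from the bound $\delta^\beta\le1$. In Section \ref{sec5} we show that these maps are transverse with positive cross ratio, and prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec6} proves Theorem \ref{thmC}, and Section \ref{sec7} treats $\Theta$-positive representations.

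\section{Preliminaries}\label{sec2}

\subsection{Proximal Representations}

Give $\PP(V)$ the metric $d([u],[v])=\|u\wedge v\|/(\|u\|\|v\|)$. Since $\|\wedge^2g\|=\sigma_1(g)\sigma_2(g)$, unit vectors $u,v$ satisfy
\begin{equation}\label{lip}
\|gu\|,\|gv\|\ge c\|g\|\quad\Longrightarrow\quad d(g[u],g[v])\le c^{-2}\,\frac{\sigma_2(g)}{\sigma_1(g)}\,d([u],[v]).
\end{equation}
Let $U(\gamma)\in\PP(V)$ be a longest axis of the image of the unit ball under $\rho(\gamma)$. By \cite[Lemmas A.4, A.5]{BPS}, for each $g\in\Gamma$ there is $C_g$ with
\begin{equation}\label{attractor}
d(U(\gamma g),U(\gamma))\le C_ge^{-a(\gamma)},\qquad d(U(g\gamma),\rho(g)U(\gamma))\le C_ge^{-a(\gamma)}.
\end{equation}

Let $H$ be as in Theorem \ref{thmB}. It acts irreducibly and contains a proximal element, so it is reductive and its center consists of scalars. Hence it is semisimple. Let $\chi$ be the highest restricted weight of $V$, and put $\theta=\theta(V)$. We use the following standard facts \cite{BQ,GGKW}.

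There is a Euclidean norm on $V$ for which the maximal compact subgroup acts isometrically and the weight spaces are orthogonal. For this norm,
\[
\log\sigma_1=\chi\circ\kappa,\qquad\log(\sigma_1/\sigma_2)=\min_{\beta\in\theta}\beta\circ\kappa,\qquad\log\spr=\chi\circ\lambda
\]
on $H$. The orbit of the highest weight line is an embedded copy of the flag manifold $\Fl_\theta$. For $\rho(\gamma)\in H$ we choose $U(\gamma)$ in it.

For each simple root $\beta$ there is an irreducible proximal representation $V_\beta$ of $H$ whose highest weight $\chi_\beta$ is a positive multiple of $\omega_\beta$. We have $\chi=\sum_{\beta\in\theta}n_\beta\chi_\beta$ with $n_\beta>0$. For a flag and an opposite flag, the pairings of unit vectors satisfy
\begin{equation}\label{product}
\langle\cdot,\cdot\rangle_V=\prod_{\beta\in\theta}\langle\cdot,\cdot\rangle_{V_\beta}^{\,n_\beta}.
\end{equation}

\subsection{Fuchsian Groups}

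Fix a point $o$ of the hyperbolic disk $\mathbb D$ with trivial stabilizer, and write $|\gamma|=d_{\mathbb D}(o,\gamma o)$. The \emph{shadow} $\Sh_r(\gamma)\subset S^1$ consists of the endpoints of the rays from $o$ that pass within $r$ of $\gamma o$. We need four standard facts.

\begin{enumerate}
\item[(S1)] For every $C$ there is $r_1$ with the following property. For every $r\ge r_1$ there are $R(r)\ge r$ and $N(r)\ge C+1$ such that
\[
\Sh_r(\gamma f\eta)\subset\Sh_r(\gamma)\cap\gamma f\,\Sh_{R(r)}(\eta)
\]
whenever $|f|\le C$, $|\eta|\ge N(r)$ and $|\gamma f\eta|\ge|\gamma|+|\eta|-C$.
\item[(S2)] The complement of $\gamma^{-1}\Sh_r(\gamma)$ is an arc, possibly empty, whose length tends to $0$ as $r\to\infty$, uniformly in $\gamma$. If $\gamma_n^{-1}o\to x\in S^1$ and $r$ is fixed, the sets $\gamma_n^{-1}\Sh_r(\gamma_n)$ eventually avoid a neighborhood of $x$.
\item[(S3)] Every family of shadows $\Sh_R(\gamma)$ has a disjoint subfamily whose enlargements $\Sh_{5R}(\gamma)$ cover its union \cite{Rob}.
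\item[(S4)] If $\Gamma$ is a lattice, then $S^1\setminus\Lambda_c$ is countable, and for large $R$ every point of $\Lambda_c$ lies in infinitely many $\Sh_R(\gamma)$.
\end{enumerate}

\subsection{Limit Maps}

\begin{lemma}\label{span}
Let $L\subset\Lambda\times\PP(V)$ be non-empty and $\Gamma$-invariant, and let $I$ be an open arc meeting $\Lambda$. Then the lines occurring in $L$ over $I$ do not lie in a finite union of proper subspaces. The same holds for $V^*$.
\end{lemma}

\begin{proof}
Finitely many translates of $I$ cover $\Lambda$. If the lemma failed, all the lines of $L$ would lie in such a union. The smallest one would be invariant, contrary to strong irreducibility.
\end{proof}

\begin{lemma}\label{limit}
Let $\xi,\xi^*$ be continuous and equivariant. If $\gamma_no\to y$ and $\gamma_n^{-1}o\to x$ in $S^1$, then every limit $A$ of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $\xi(y)$ and kernel $\ker\xi^*(x)$. Moreover, $\langle y,y\rangle=0$.
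\end{lemma}

\begin{proof}
For $z\in\Lambda\setminus\{x\}$ we have $\gamma_nz\to y$, so $A\xi(z)\subset\xi(y)$. These lines $\xi(z)$ span $V$, which gives the image. The same argument for the transposes gives the kernel. A normalized limit $B$ of $\rho(\gamma_n^{-1})$ satisfies $BA=0$, and therefore $\xi(y)\subset\ker\xi^*(y)$.
\end{proof}

In particular, $a(\gamma_n)\to\infty$ and $U(\gamma_n)\to\xi(y)$. So the limit maps are unique, and our definition of transverse agrees with the usual one \cite{CZZ,Y}. If $\rho$ is transverse, then $\xi$ is injective. In that case, for hyperbolic $\gamma$, the element $\rho(\gamma)$ is proximal, with attracting line $\xi(\gamma^+)$ and repelling hyperplane $\ker\xi^*(\gamma^-)$.

By uniqueness, the limit maps of a normal subgroup of finite index are $\Gamma$-equivariant. Passing to such a subgroup therefore changes neither transversality nor $\xi$, $b$, $\Lambda_c$ or $\delta(\rho)$.

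Suppose that $\rho(\Gamma)\subset H$, and abbreviate $\beta(\gamma)=\beta(\kappa(\rho(\gamma)))$. The map $\Fl_\theta\to\prod_{\beta\in\theta}\Fl_\beta$ is a smooth embedding. Together with \eqref{product}, this shows that $\rho$ is transverse if and only if it is \emph{$\beta$-transverse}, meaning transverse on $V_\beta$, for every $\beta\in\theta$. With $b_\beta$ the cross ratio of $V_\beta$, we have
\begin{equation}\label{roots}
\delta(\rho)=\max_{\beta\in\theta}\delta^\beta,\qquad b=\sum_{\beta\in\theta}n_\beta b_\beta .
\end{equation}
The first formula does not require transversality.

\begin{lemma}\label{distortion}
Let $\xi$ be continuous and equivariant.
\begin{enumerate}
\item There are $r_0,c>0$ such that $\diam\xi(\Sh_{r_0}(\gamma)\cap\Lambda)\ge ce^{-a(\gamma)}$ for all $\gamma$.
\item If $\rho$ is transverse, then for every $R$ there is $C$ such that each $\rho(\gamma)$ is $Ce^{-a(\gamma)}$-Lipschitz on $\xi(\gamma^{-1}\Sh_R(\gamma)\cap\Lambda)$. Consequently $\dim\xi(\Lambda_c)\le\delta(\rho)$.
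\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{span}, there are two disjoint finite subsets of $\Lambda$ whose images under $\xi$ give bases of $V$. For large $r_0$, (S2) shows that $\gamma^{-1}\Sh_{r_0}(\gamma)$ contains one of them. If $(u_i)$ is the corresponding basis, then the $u_i\wedge u_j$ span $\wedge^2V$. So some pair satisfies $\|\rho(\gamma)u_i\wedge\rho(\gamma)u_j\|\ge c\,\sigma_1\sigma_2$, where the singular values are those of $\rho(\gamma)$. Divide by $\sigma_1^2$.

(2) Lemma \ref{limit}, (S2) and compactness give $\|\rho(\gamma)u\|\ge c\|\rho(\gamma)\|$ for the unit vectors in question. Apply \eqref{lip}. For the dimension bound, cover the points lying in infinitely many $\Sh_R(\gamma)$ by those shadows with $|\gamma|$ large, and take the union over $R\in\mathbb N$.
\end{proof}

\section{Cross ratios}\label{sec3}

\subsection{Consequences of positivity}

\begin{lemma}\label{identity}
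If $\rho$ is positively ratioed, then it satisfies condition (2) of Theorem \ref{thmA}.
\end{lemma}

\begin{proof}
After exchanging $\gamma$ and $\eta$ if necessary, the points $\gamma^-,\eta^-,\gamma^+,\eta^+$ are in counterclockwise order. Then $\gamma\eta$ maps $[\gamma^+,\eta^+]$ into its interior, which therefore contains $p=(\gamma\eta)^+$. The point $q=\eta p$ lies in $(p,\eta^+)$. Take non-zero $v\in\xi(p)$, $\varphi\in\xi^*(\gamma^-)$ and $\varphi'\in\xi^*(\eta^-)$, and put $w=\rho(\eta)v\in\xi(q)$. Then
\[
\spr\rho(\gamma\eta)\,|\varphi(v)|=|\varphi(\rho(\gamma)w)|=\spr\rho(\gamma)\,|\varphi(w)|,\qquad
|\varphi'(w)|=\spr\rho(\eta)\,|\varphi'(v)|.
\]
Hence
\[
\log\frac{\spr\rho(\gamma)\,\spr\rho(\eta)}{\spr\rho(\gamma\eta)}=b([\gamma^-,\eta^-]\times[p,q])\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{coordinates}
Let $\rho$ be positively ratioed. For each $y\in\Lambda$ there are disjoint closed arcs $I,J$, with $y$ interior to $J$, and $C>1$ such that
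\[
C^{-1}b(I\times[p,q])\le d(\xi(p),\xi(q))\le C\,b(I\times[p,q])
\]
for every arc $[p,q]\subset J$ with endpoints in $\Lambda$. Thus $\xi(\Lambda)$ is locally bi-Lipschitz to a subset of $\R$, by a map preserving the order.
\end{lemma}

\begin{proof}
In an arc away from $y$, choose $x_1<\dots<x_k$ in $\Lambda$ such that some $\varphi_i\in\xi^*(x_i)$ form a basis of $V^*$. The functions $\log|\varphi_{i+1}/\varphi_i|$ are smooth coordinates near $\xi(y)$. Their increments from $\xi(p)$ to $\xi(q)$ are $b([x_i,x_{i+1}]\times[p,q])$. These are non-negative, and their sum is $b(I\times[p,q])$ for $I=[x_1,x_k]$. The last assertion holds because $b(I\times\cdot)$ is additive.
\end{proof}

\subsection{Limit maps from spectral radii}

\begin{proposition}\label{crossing}
Under the hypotheses of Theorem \ref{thmA}, condition (2) implies that $\rho$ is positively ratioed.
\end{proposition}

\begin{proof}
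Choose a hyperbolic $g$ such that $\rho(g)$ is proximal with top eigenvalue $t>0$. Then $t^{-n}\rho(g)^n$ tends to a rank one map $v_0\otimes\varphi_0$. Let $L\subset S^1\times\PP(V)$ and $L^*\subset S^1\times\PP(V^*)$ be the orbit closures of $(g^+,[v_0])$ and $(g^-,[\varphi_0])$. Both project onto $S^1$.

\textbf{Step 1: An inequality.} Let $(x,[\varphi]),(x',[\varphi'])\in L^*$ and $(y,[v]),(y',[v'])\in L$, with $x,x',y,y'$ distinct and in counterclockwise order. We claim that
\begin{equation}\label{tp}
|\varphi(v')\varphi'(v)|\le|\varphi(v)\varphi'(v')|.
\end{equation}
By continuity, we may assume that the four points lie in the orbits themselves. Write $y=hg^+$, $v=\rho(h)v_0$, $x=kg^-$ and $\varphi=\varphi_0\circ\rho(k)^{-1}$. For large $n$, the element $\gamma_n=hg^nk^{-1}$ is hyperbolic. Its fixed points tend to $x$ and $y$, and $t^{-n}\rho(\gamma_n)\to v\otimes\varphi$. Define $\eta_n$ in the same way from the primed data. The axes of $\gamma_n$ and $\eta_n$ eventually cross. Since the spectral radius is continuous, (2) gives \eqref{tp} in the limit.

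If $\rho$ is transverse, then $L$ and $L^*$ are the graphs of the limit maps, and we are done. From now on $\Gamma$ is cocompact.

\textbf{Step 2: Transversality.} Let $(x,[\varphi])\in L^*$ and $(y,[v])\in L$ with $x\ne y$. By Lemma \ref{span}, there are $\varphi'$ over the arc $(x,y)$ and $v'$ over the arc $(y,x)$ with $\varphi'(v)\varphi(v')\ne0$. Then \eqref{tp} gives $\varphi(v)\neq0$.

\textbf{Step 3: $L$ and $L^*$ are graphs.} Put
\[
B(\varphi,\varphi';v,v')=\log\left|\frac{\varphi(v)\varphi'(v')}{\varphi(v')\varphi'(v)}\right|.
\]
This is $\Gamma$-invariant, additive in each pair, and non-negative in the situation of Step 1. By Step 2, it is bounded when $\varphi,\varphi'$ lie over a closed arc $I$ and $v,v'$ lie over a disjoint closed arc $J$.

Suppose that $L$ contains two distinct lines $[v],[v']$ over $y$. Every open arc not containing $y$ has points $x<x'$, with $\varphi,\varphi'$ over them, such that
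\[
\varepsilon=|B(\varphi,\varphi';v,v')|>0.
\]
Otherwise $|\varphi(v)/\varphi(v')|$ would be constant over the arc. The functionals would then lie in two hyperplanes, contrary to Lemma \ref{span}.

We can choose these points, disjoint closed arcs $I,J$, and elements $\gamma_n$ such that $\gamma_n[x,x']\subset\operatorname{int}I$ and $\gamma_ny\in\operatorname{int}J$, and one of the following holds:
\begin{enumerate}
\item[(a)] the points $\gamma_ny$ are distinct;
\item[(b)] $\gamma_ny=y$, and the arcs $\gamma_n[x,x']$ are disjoint.
\end{enumerate}
If $y$ has trivial stabilizer, we get (a) because $y$ is conical. Otherwise $y$ is the repelling point of a hyperbolic element. Its powers give (b) when $[x,x']$ is short and avoids the fixed points.

Fix $N$. For $n\le N$, choose an arc in $\operatorname{int}J$ with $\gamma_ny$ in its interior, and vectors $w_n,w_n'$ of $L$ over its endpoints. Take these arcs disjoint in case (a), and make one choice for all $n$ in case (b). Positivity and additivity give
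\[
\varepsilon\le B(\gamma_n\varphi,\gamma_n\varphi';w_n,w_n').
\]
They also show that the sum of the right-hand sides is at most the bound for $B$ over $I\times J$. This is absurd for large $N$.

So $L$ is a closed graph, and by symmetry so is $L^*$. The resulting maps are continuous and equivariant. They are transverse by Step 2, and $b\ge0$ by Step 1.
\end{proof}

\section{Packings of shadows}\label{sec4}

In Sections \ref{sec4}--\ref{sec6} we assume that $\rho(\Gamma)$ is a Zariski dense subgroup of $H$.

\subsection{Generic products and trees}

\begin{lemma}\label{generic}
\begin{enumerate}
\item Given non-empty Zariski open subsets $Y_1\subset\mathsf{PSL}(2,\R)$ and $Y_2\subset H$, some $f\in\Gamma\cap Y_1$ has $\rho(f)\in Y_2$.
\item There are $C_0$ and a finite set $F\subset\Gamma$ with the following property. For all $\gamma,\eta\in\Gamma$, some $f\in F$ satisfies $|f|\le C_0$ and
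\[
|\ell(\gamma f\eta)-\ell(\gamma)-\ell(\eta)|\le C_0
\]
simultaneously for $\ell=|\cdot|$, for $\ell=\chi_\beta\circ\kappa\circ\rho$ and for $\ell=\beta(\cdot)$, where $\beta$ runs over all simple roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite index subgroup of $\Gamma$ has irreducible Zariski closure in $\mathsf{PSL}(2,\R)\times H$, and is Zariski dense in each factor. The preimages of $Y_1$ and $Y_2$ in this closure are open and non-empty, so their intersection meets the subgroup.

(2) Let $\tau_i$ run over the representations $V_\beta$ and the adjoint representation of $\mathsf{PSL}(2,\R)$. In the latter, $\gamma$ has norm $e^{|\gamma|}$. For endomorphisms $A_i,B_i$ of norm one, irreducibility and (1) give $f$ with $A_i\tau_i(f)B_i\ne0$ for all $i$. By compactness, $f$ can be taken from a finite set, with these norms bounded below. Apply this to the normalizations of $\tau_i(\gamma)$ and $\tau_i(\eta)$. Finally, each root is a linear combination of the $\chi_\beta$.
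\end{proof}

Apply (S1) with $C=C_0$. For $r\ge r_1$, an \emph{$r$-packing} is a finite set $E$ of elements with $|\eta|\ge N(r)$ whose shadows $\Sh_{R(r)}(\eta)$ are disjoint.

\begin{lemma}\label{tree}
Let $s>0$, and let $E$ be an $r$-packing with $\sum_{\eta\in E}e^{-s\beta(\eta)}\ge|F|e^{sC_0}$. Then every $\gamma\in\Gamma$ has a set $\mathcal C(\gamma)$ of at most $|E|$ children with the following properties.
\begin{enumerate}
\item Each child is $\gamma f\eta$ with $\eta\in E$ and $f$ as in Lemma \ref{generic}(2).
\item The shadows $\Sh_r(\gamma')$, $\gamma'\in\mathcal C(\gamma)$, are disjoint and lie in $\Sh_r(\gamma)$.
\item $\sum_{\gamma'\in\mathcal C(\gamma)}e^{-s\beta(\gamma')}\ge e^{-s\beta(\gamma)}$.
\end{enumerate}
In particular, $\delta^\beta\ge s$.
\end{lemma}

\begin{proof}
Partition $E$ according to the element $f$ assigned to $(\gamma,\eta)$, and keep a part carrying at least $1/|F|$ of the sum. Then (2) follows from (S1), and (3) from Lemma \ref{generic}. The descendants of the identity are distinct, and each generation contributes at least $1$ to $\sum e^{-s\beta(\gamma)}$.
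\end{proof}

\begin{corollary}\label{packing}
If $\delta^\beta\le1$, then $\sum_{\eta\in E}e^{-\beta(\eta)}\le|F|e^{C_0}$ for every $r$-packing $E$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{tree} applies with some $s>1$.
\end{proof}

\begin{lemma}\label{large}
Let $\rho$ be $\beta$-transverse, $0<s<\delta^\beta$ and $r\ge r_1$. There are $r$-packings $E$ for which both $\sum_{E}e^{-s\beta(\eta)}$ and $\min_E\beta(\eta)$ are arbitrarily large.
\end{lemma}

\begin{proof}
The sets $A_n=\{\eta:n\le\beta(\eta)<n+1\}$ are finite. The sums $\sum_{A_n}e^{-s\beta(\eta)}$ are unbounded, since otherwise $\delta^\beta\le s$. By \cite[Lemma 8.5]{CZZ} (see also \cite[Lemma 5.1]{Y}), two elements of $A_n$ whose $R(r)$-shadows meet are at a distance bounded independently of $n$. So for large $n$, the set $A_n$ is a union of boundedly many $r$-packings.
\end{proof}

\subsection{Rectifiable limit maps}

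We now let $\rho$ act on $V_\beta$, so that $a(\gamma)=\beta(\gamma)$. A continuous rectifiable map on $S^1$ has a \emph{length measure}, which gives each arc the length of the corresponding path. This measure has no atoms, and it is quasi-invariant if the map is equivariant.

\begin{proposition}\label{curves}
Let $\Gamma$ be a lattice and suppose that $\delta^\beta\le1$. Assume that $\Gamma$ is cocompact or that $\rho$ is $\beta$-transverse. Then there are continuous, equivariant and rectifiable maps $\xi:S^1\to\PP(V_\beta)$ and $\xi^*:S^1\to\PP(V_\beta^*)$. Let $m$ be the length measure of $\xi$, and let $R$ be large. Then $m$-almost every $y$ admits a sequence $\gamma_n\to\infty$ with
\begin{equation}\label{good}
y\in\Sh_R(\gamma_n),\qquad\sup_n\,e^{\beta(\gamma_n)}\,m(\Sh_R(\gamma_n))<\infty.
\end{equation}
\end{proposition}

\begin{proof}
The dual representation corresponds to the opposite simple root. Its singular value gap at $\gamma$ is $\beta(\gamma^{-1})$, so it has the same critical exponent. It therefore suffices to treat $\xi$.

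Suppose first that $\rho$ is $\beta$-transverse. Cover $\Lambda_c$ by the shadows $\Sh_R(\gamma)$ with $|\gamma|$ large, and apply (S3). Lemma \ref{distortion}(2) and Corollary \ref{packing} bound the sum of the diameters of the resulting cover of $\xi(\Lambda_c)$. So the Jordan curve $\xi(S^1)$ has finite one-dimensional Hausdorff measure, and is rectifiable. Lemma \ref{distortion}(2) also gives $m(\Sh_R(\gamma))\le Ce^{-\beta(\gamma)}$, and hence \eqref{good}.

Now let $\Gamma$ be cocompact, and let $D$ be the diameter of $\mathbb D/\Gamma$.

\textbf{Step 1: A map of bounded variation.} Divide $S^1$ into $\lceil e^n\rceil$ half-open arcs of equal angle at $o$. For each arc, take the point at distance $n$ from $o$ in the direction of its midpoint, and choose $\gamma$ with $\gamma o$ within $D$ of it. Let $E_n$ be the set of chosen elements, and let $\gamma_n(y)$ be the one chosen for the arc containing $y$. Put $u_n(y)=U(\gamma_n(y))$.

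Each element is chosen boundedly often. Elements chosen for adjacent arcs are a bounded distance apart, and so are $\gamma_n(y)$ and $\gamma_{n+1}(y)$. For fixed $R$, each shadow $\Sh_R(\gamma)$, $\gamma\in E_n$, meets boundedly many of the others. For large $n$, the set $E_n$ is thus a union of boundedly many $r_1$-packings, and the sums $Z_n=\sum_{E_n}e^{-\beta(\gamma)}$ are bounded. By \eqref{attractor},
\[
\operatorname{Var}(u_n)\le CZ_n,\qquad\int_{S^1}d(u_n(y),u_{n+1}(y))\,dy\le Ce^{-n}Z_n .
\]

Hence the set $Y$ where $u_n$ converges has full Lebesgue measure. Note that $\beta(\gamma)\to\infty$, because $\delta^\beta<\infty$. For $g\in\Gamma$, the elements $g\gamma_n(y)$ and $\gamma_n(gy)$ stay a bounded distance apart. So by \eqref{attractor}, the set $Y$ is invariant and the limit $u$ is equivariant. It is not constant, by irreducibility. Therefore $\liminf Z_n>0$, and
\begin{equation}\label{diverge}
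\sum_{\gamma\in\Gamma}e^{-\beta(\gamma)}=\infty.
\end{equation}
Since $u$ has bounded variation on $Y$, it has one-sided limits $\xi_\pm:S^1\to\Fl_\beta$. They are equivariant, and
\begin{equation}\label{jumps}
\sum_{y\in S^1}d(\xi_-(y),\xi_+(y))<\infty.
\end{equation}

\textbf{Step 2: There are no jumps.} Suppose that $[v]=\xi_-(y)$ and $[v']=\xi_+(y)$ differ. Let $W\subset\wedge^2V_\beta$ be the $H$-module generated by $v\wedge v'$. We first show that
\begin{equation}\label{fullnorm}
\|(\wedge^2h)|_W\|=\sigma_1(h)\sigma_2(h)\qquad(h\in H).
\end{equation}

Let $v_0$ be a highest weight vector. Since $[v]\in H[v_0]$, the subspace $\{z:v_0\wedge z\in W\}$ strictly contains $\R v_0$. It is invariant under the minimal parabolic subgroup. Choose a weight vector $z$ in it whose weight is maximal among those different from $\chi_\beta$. By irreducibility, some vector $X$ in a simple root space $\mathfrak h_{\beta'}$ has $Xz\ne0$. Maximality gives $Xz\in\R v_0$, so $z$ has weight $\chi_\beta-\beta'$. If $\beta'\ne\beta$, reflection in $\beta'$ would give the weight $\chi_\beta+\beta'$, which is impossible. Thus $W$ contains the weight $2\chi_\beta-\beta$, and \eqref{fullnorm} follows from the Cartan decomposition.

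For every non-zero $A\in\operatorname{End}(W)$, the condition $Ah(v\wedge v')\neq0$ defines a non-empty Zariski open subset of $H$. Lemma \ref{generic}(1), compactness and \eqref{fullnorm} give a finite set $F'$ and $c>0$ such that every $\gamma$ admits $f\in F'$ with
\[
d(\xi_-(\gamma fy),\xi_+(\gamma fy))\ge ce^{-\beta(\gamma)}.
\]

If $y$ has trivial stabilizer, the map $\gamma\mapsto\gamma fy$ has fibers of size at most $|F'|$. Otherwise $y$ is an endpoint of an axis, with other endpoint $y'$. In this case we also require that $fy$ and $fy'$ be at angle at least $c$ from the direction of $\gamma^{-1}o$. Lemma \ref{generic}(1) allows this in the same compactness argument. Then $\gamma o$ is at bounded distance from the projection of $o$ to the axis ending at $\gamma fy$. So the fibers again have bounded size.

In both cases \eqref{diverge} contradicts \eqref{jumps}. Thus $\xi=\xi_-=\xi_+$ is continuous and rectifiable.

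\textbf{Step 3: Proof of \eqref{good}.} Take $R\ge\max(D,r_0)$ and set
\[
h_n=\sum_{\gamma\in E_n}\frac{e^{-\beta(\gamma)}}{m(\Sh_R(\gamma))}\,\mathbf 1_{\Sh_R(\gamma)}.
\]
These functions are uniformly bounded, by Lemma \ref{distortion}(1). By Lemma \ref{limit}, $u_n\to\xi$ everywhere. Lower semicontinuity of variation and \eqref{attractor} then give $c>0$ with
\[
\liminf_n\int_Ah_n\,dm\ge c\,m(A)
\]
for every open set $A$. Outer regularity and the bound on $h_n$ extend this to Borel sets. Hence the set where $h_n\to0$ is null. Since $h_n(y)$ has boundedly many non-zero terms, \eqref{good} follows.
\end{proof}

\section{Ergodicity and positivity}\label{sec5}

\begin{proposition}\label{main}
In the setting of Proposition \ref{curves}, the measure $m$ is ergodic, $\rho$ is $\beta$-transverse, and $b_\beta$ is given by a non-zero current $\mu_\beta$. Every current that vanishes on $S^1\times A$ for all $m$-null sets $A$ is a multiple of $\mu_\beta$. In particular, $\mu_\beta$ is ergodic.
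\end{proposition}

\begin{proof}
Fix $r\ge\max(r_0,r_1)$ and a large $R\ge R(r)$. Shadows are arcs, so the Lebesgue density theorem applies to them. With \eqref{good}, it gives the following statement.
\begin{equation}\label{density}
\begin{gathered}
\text{If }m(A)>0\text{ and }\varepsilon>0,\text{ there are arbitrarily long }\gamma\text{ with}\\
m(\Sh_R(\gamma)\setminus A)\le\varepsilon e^{-\beta(\gamma)}.
\end{gathered}
\end{equation}
Given $\gamma$ and a long $\eta$, choose $f$ by Lemma \ref{generic}(2) and write $\Sh=\Sh_r(\gamma f\eta)$. By (S1) and Lemma \ref{distortion}(1),
\begin{equation}\label{inner}
\Sh\subset\Sh_R(\gamma)\cap\gamma f\,\Sh_R(\eta),\qquad m(\Sh)\ge ce^{-\beta(\gamma)-\beta(\eta)}.
\end{equation}

\textbf{Step 1: $m$ is ergodic.} As $|\eta|\to\infty$, the normalization of $\rho(\eta)$ approaches a rank one map with image $U(\eta)$. By Lemma \ref{limit}, the set $\xi(\Sh_R(\eta))$ lies in an arbitrarily small neighborhood of $U(\eta)$. We also have
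\[
\|\rho(\gamma f\eta)\|\ge e^{-C_0}\|\rho(\gamma)\|\,\|\rho(\eta)\|.
\]
For long $\eta$ it follows that $\|\rho(\gamma f)u\|\ge c'\|\rho(\gamma f)\|$ for all unit vectors $u$ over $\xi(\Sh_R(\eta))$. By \eqref{lip},
\begin{equation}\label{push}
m(\gamma fA')\le Ce^{-\beta(\gamma)}m(A')\qquad\text{for Borel sets }A'\subset\Sh_R(\eta).
\end{equation}
The constants do not depend on $\gamma$ or $\eta$.

Suppose that $A$ is invariant and that both $A$ and its complement have positive measure. Use \eqref{density} to choose first a long $\eta$, and then $\gamma$, with
\[
m(\Sh_R(\eta)\cap A)\le\varepsilon e^{-\beta(\eta)},\qquad
m(\Sh_R(\gamma)\setminus A)\le\varepsilon e^{-\beta(\gamma)-\beta(\eta)}.
\]
The first inequality and \eqref{push} bound $m(\Sh\cap A)$, and the second bounds $m(\Sh\setminus A)$. Thus $m(\Sh)\le(C+1)\varepsilon e^{-\beta(\gamma)-\beta(\eta)}$. For small $\varepsilon$ this contradicts \eqref{inner}.

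\textbf{Step 2: Almost every ray is dense.} Call $y$ \emph{transitive} if the ray from $o$ to $y$ visits every non-empty open subset of $M=T^1\mathbb D/\Gamma$ at arbitrarily large times. Fix such an open set $\Omega$ and a time $T$. Let $A$ be the set of $y$ whose ray avoids $\Omega$ after time $T$.

Let $\eta$ be a high power of a hyperbolic element whose closed orbit meets $\Omega$. A ray from $o$ ending in $\Sh$ passes within a bounded distance of both $\gamma fo$ and $\gamma f\eta o$. It therefore follows that closed orbit closely for a long time, and meets $\Omega$. Hence $\Sh\cap A=\emptyset$ for all long $\gamma$. By \eqref{inner} and \eqref{density}, $m(A)=0$. Taking countably many $\Omega$ and $T$, we see that almost every point is transitive.

\textbf{Step 3: The cross ratio has one sign.} Let
\[
\mathcal G=\{(x,y):x\ne y,\ \langle x,y\rangle\ne0\}.
\]
This set is open, invariant and non-empty. Let $M'\subset M$ be the corresponding open set.

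We claim that, up to scale, there is at most one invariant Radon measure $\nu$ on $\mathcal G$ vanishing on $S^1\times A$ for all $m$-null $A$. This is Hopf's argument. Let $\tilde\nu$ be the measure on $M'$ determined by $\nu$, which is invariant under the geodesic flow $g_t$. Let $\psi,\psi_0$ be Lipschitz functions with compact support in $M'$, where $\psi_0\ge0$ and $\psi_0\not\equiv0$. If the forward endpoint of $w\in M$ is transitive, then $\int_0^\infty\psi_0(g_tw)\,dt=\infty$. Asymptotic geodesics converge exponentially, so
\[
\limsup_{T\to\infty}\frac{\int_0^T\psi(g_tw)\,dt}{\int_0^T\psi_0(g_tw)\,dt}
\]
is a $\Gamma$-invariant function of that endpoint. By Step 1, it equals a constant $c(\psi)$ for $m$-almost every endpoint. Hopf's ratio ergodic theorem gives $\int\psi\,d\tilde\nu=c(\psi)\int\psi_0\,d\tilde\nu$. Since $c(\psi)$ does not depend on $\nu$, the claim follows.

Now parametrize $\xi^*$ and $\xi$ by arc length, with local Lipschitz lifts $\varphi(s)$ and $v(t)$. On boxes contained in $\mathcal G$, the cross ratio is the integral of the locally bounded function $\partial_s\partial_t\log|\varphi(s)(v(t))|$. So it defines an invariant signed Radon measure $\mu$ on $\mathcal G$. This has a locally bounded density with respect to $m^*\times m$, where $m^*$ is the length measure of $\xi^*$. The claim applies to the positive and negative parts of $\mu$. They are mutually singular, so one of them is zero.

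\textbf{Step 4: Transversality.} Let $Z=\{(x,y):x\ne y\}\setminus\mathcal G$, and suppose that $Z\ne\emptyset$. A geodesic in $Z$ avoids $M'$, so neither of its endpoints is transitive. Transitive points are dense in $S^1$. Hence there is a box $I\times J$ of disjoint closed arcs that meets $Z$ and whose boundary does not. Identify $I$ and $J$ with intervals, preserving orientation.

If $\mu\ge0$, choose $(x,y)\in Z\cap(I\times J)$ maximizing $x+y$. For $x'>x$ and $y'>y_1>y$, the box $[x,x']\times[y_1,y']$ lies in $\mathcal G$. As $y_1\to y$, the factor $\langle x,y_1\rangle$ tends to $0$, while the other three factors stay away from $0$. So the cross ratio tends to $-\infty$, a contradiction.

If $\mu\le0$, maximize $x-y$ instead. The cross ratios of the boxes $[x,x']\times[y',y_1]$ with $y'<y_1<y$ tend to $+\infty$, again a contradiction.

Thus $Z=\emptyset$, and $\rho$ is $\beta$-transverse. Since $\langle y,y\rangle=0$, we have $b_\beta([x,x']\times[y,y'])\to+\infty$ as $x'\to y$. So $\mu_\beta=\mu$ is positive and non-zero. The uniqueness statement is the claim in Step 3. Applied to restrictions of $\mu_\beta$ to invariant sets, it gives ergodicity.
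\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Conditions (2) and (3) are equivalent by Lemma \ref{identity} and Proposition \ref{crossing}. For the remaining assertions we may pass to a finite index subgroup, and assume that $\rho(\Gamma)\subset H$.

If $\delta(\rho)\le1$, then Proposition \ref{main} and \eqref{roots} give (3). In particular, $\xi(S^1)$ is a Jordan curve, so Lemma \ref{distortion}(2) and (S4) give $\delta(\rho)\ge1$. This proves the lower bound and that (1) implies (3). Lemma \ref{coordinates} shows that (3) implies (4).

Assume (4), and let $\beta\in\theta$ and $r\ge\max(r_0,r_1)$. Since $\beta(\eta)\ge a(\eta)$, Lemma \ref{distortion}(1) bounds $\sum_Ee^{-\beta(\eta)}$ by a fixed multiple of the length of $\xi$, for every $r$-packing $E$. By Lemma \ref{large}, $\delta^\beta\le1$. This gives (1).
\end{proof}

Corollary \ref{corA} follows by taking $V=V_\beta$. For its last assertion, take the highest weight component of $V_\beta\otimes V_\beta^*$. Its exponent is $\delta^\beta$, and its cross ratio is a positive multiple of the one used in \cite{MZ}.

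\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corB}]
By Theorem \ref{thmA} and \eqref{roots}, Proposition \ref{main} applies to every $\beta\in\theta$. Let $m_\beta$ be the corresponding ergodic length measure. Since $\Fl_\theta$ embeds smoothly in $\prod\Fl_\beta$, the length measure of $\xi$ is comparable to $\sum_\beta m_\beta$. Also $b=\sum_\beta n_\beta\mu_\beta$. It remains to show that the $m_\beta$ are mutually singular, since the $\mu_\beta$ then are too.

Suppose that $m_\beta$ and $m_{\beta'}$ are not mutually singular. By ergodicity they are equivalent, so $\mu_\beta$ and $\mu_{\beta'}$ are proportional. Take $I,J$ from Lemma \ref{coordinates} for $V_\beta$. For arcs $J'\subset J$,
\[
m_\beta(J')\le C\mu_\beta(I\times J')=C'\mu_{\beta'}(I\times J')\le C''m_{\beta'}(J').
\]
By compactness and symmetry, the two measures are comparable on all of $S^1$. For large $r$, Lemma \ref{distortion} shows that $m_\beta(\Sh_r(\gamma))$ is comparable to $e^{-\beta(\gamma)}$, and likewise for $\beta'$. So $\beta(\gamma)-\beta'(\gamma)$ is bounded. Passing to powers,
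\[
\beta(\lambda(\rho(\gamma)))=\beta'(\lambda(\rho(\gamma)))\qquad(\gamma\in\Gamma).
\]
The Jordan projections of a Zariski dense subgroup span the Cartan subspace \cite{Ben}. Hence $\beta=\beta'$.

In Corollary \ref{corB}, the same argument shows that non-singularity implies $\beta_1\circ\lambda\circ\rho_1=\beta_2\circ\lambda\circ\rho_2$. By \cite{Ben}, the image of $(\rho_1,\rho_2)$ is not Zariski dense in $H_1\times H_2$. By Goursat's lemma, its Zariski closure is the graph of an isomorphism $j$. The previous paragraph shows that $j$ carries $\beta_1$ to $\beta_2$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec6}

Lemmas \ref{distortion} and \ref{coordinates} give $\dim\xi(\Lambda_c)\le\min(\delta(\rho),1)$. By \eqref{roots}, it suffices to show that $\dim\xi(\Lambda_c)\ge s$ whenever $\beta\in\theta$ and $0<s<\delta^\beta$.

Fix $r\ge\max(r_0,r_1)$. By Lemma \ref{large}, there is an $r$-packing $E$ to which Lemma \ref{tree} applies, with $\beta\ge C_0+1$ on $E$. Consider the tree of descendants of the identity. From a node to any of its children, $\beta$ increases by at least $1$ and by at most a constant.

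The nested shadows along an infinite branch meet in a conical limit point. Split the mass of each node among its children in proportion to $e^{-s\beta}$. This defines a probability measure $\nu$ on $\Lambda_c$ with
\[
\nu(\Sh_r(\gamma))\le e^{-s\beta(\gamma)}
\]
for every node $\gamma$. In particular, $\nu$ has no atoms.

Let $B\subset\PP(V)$ be a closed set of small diameter $t$ that meets $\xi(\Lambda)$. Let $[p,q]$ be the smallest arc containing $\xi^{-1}(B)$. This arc is short, and $d(\xi(p),\xi(q))\le t$. By Lemma \ref{coordinates},
\[
\diam\xi([p,q]\cap\Lambda)\le Ct.
\]
Call a node \emph{maximal} if its shadow lies in $[p,q]$ and the shadow of its parent does not. The shadows of maximal nodes cover $\nu$-almost all of $[p,q]$. By Lemma \ref{distortion}(1), each maximal node satisfies
\[
e^{-\beta(\gamma)}\le e^{-a(\gamma)}\le C't.
\]

The shadow of the parent of a maximal node contains $p$ or $q$. These parents therefore lie on two branches, and each has at most $|E|$ children. Along either branch, $e^{-s\beta}$ decreases geometrically, and its values at a node and at a child are comparable. Summing over the maximal nodes gives $\xi_*\nu(B)\le C''t^s$. By the mass distribution principle, $\dim\xi(\Lambda_c)\ge s$. \qed

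\section{$\Theta$-positive representations}\label{sec7}

Let $\rho:\Gamma\to G$ be $\Theta$-positive and let $\alpha\in\Theta$. Let $V_\alpha$ be the adapted representation of $G$ \cite[Lemma 2.2]{Y}, and regard $\Fl_\alpha$ as a submanifold of $\PP(V_\alpha)$. We use the following results.

\begin{enumerate}
\item[(P1)] $\rho$ is $\Theta$-transverse \cite[Proposition 1.1]{Y}.
\item[(P2)] The cross ratio $b$ of $V_\alpha$ is positive on positive quadruples \cite{BGLPW}.
\item[(P3)] Positive triples form a union of components of the space of pairwise transverse triples, and $G$ acts properly on them \cite[Proposition 13.15]{GW2}.
\item[(P4)] Let $\omega_\gamma\in\Lambda$ be a point nearest to $\gamma^{-1}o$ in the Euclidean metric. For every $\varepsilon>0$ there is $c>0$ such that
\[
d(\xi^\alpha(\gamma p),\xi^\alpha(\gamma q))\ge ce^{-\alpha(\kappa(\rho(\gamma)))}
\]
whenever $\omega_\gamma,p,q\in\Lambda$ are pairwise $\varepsilon$-separated \cite[Theorem 4.2]{Y}.
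\end{enumerate}

For closed surfaces, the next lemma is known from \cite{GLW}.

\begin{lemma}\label{reductive}
The Zariski closure of the image of $\Gamma$ in $\mathsf{GL}(V_\alpha)$ is reductive.
\end{lemma}

\begin{proof}
Suppose not. By the Borel--Tits theorem, a finite index subgroup of $\Gamma$ maps into a proper parabolic subgroup of $G$. Restrict $\rho$ to a non-elementary Schottky subgroup of it. The restriction is $\Theta$-Anosov by (P1).

There is a sequence $g_n\to\infty$ in $G$ such that $g_n\rho g_n^{-1}$ converges to the Levi projection $\rho'$. It has the same Jordan projections as $\rho$, so it is $\Theta$-Anosov by the eigenvalue criterion of Kassel--Potrie \cite{KP}. Limit maps of Anosov representations vary continuously \cite[Theorem 5.13]{GW1}. Hence the $g_n$-translates of a positive triple converge to a pairwise transverse triple. By (P3), the sequence $g_n$ is bounded, a contradiction.
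\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Let $\Gamma_0$ be the preimage of the identity component of this Zariski closure. By Lemma \ref{reductive}, $V_\alpha$ is a direct sum of irreducible $\Gamma_0$-modules. The attracting line of a hyperbolic element of $\Gamma_0$ lies in one summand $V$. Since $\Gamma_0$ acts minimally on $\Lambda$, this summand is the span of $\xi^\alpha(\Lambda)$. In particular, it is $\Gamma$-invariant. The representation $\rho_V$ on it is strongly irreducible and proximal. By (P1) and (P2) it is positively ratioed, with limit map $\xi^\alpha$.

This proves the first assertion of (2). If $\rho$ is Zariski dense, then $\theta(V)=\{\alpha\}$, which gives ergodicity.

For (1), fix four points of $\Lambda$. For each long $\gamma$, two of them, say $p$ and $q$, are uniformly separated from $\omega_\gamma$. They lie in $\gamma^{-1}\Sh_R(\gamma)$ for a fixed $R$. Let $a$ be the singular value gap of $\rho_V$. Comparing (P4) with Lemma \ref{distortion}(2) gives
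\[
a(\gamma)\le\alpha(\kappa(\rho(\gamma)))+C.
\]
Thus $\delta^\alpha\le\delta(\rho_V)=\dim\xi^\alpha(\Lambda_c)$, by Theorem \ref{thmC}. The inequality $\dim\xi^\alpha(\Lambda_c)\le\delta^\alpha$ holds for every $\alpha$-transverse representation \cite[Theorem 1.2]{CZZ}.
\end{proof}

\end{document}
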